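\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\udisk}{\mathbb{D}}
\newcommand{\sdisk}{\mathbb{G}}
\newcommand{\sball}{\Omega}

\title{Lifting to the spectral ball by invariant factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30E05 (primary), and 15A21 (secondary)}
\keywords{spectral ball, Nevanlinna--Pick, symmetrized polydisc,
invariant factors, interpolation}

\begin{document}

\begin{abstract}
We give a short elementary proof of Andrist's theorem that the spectral
Nevanlinna--Pick lifting problem is solvable whenever it is locally
solvable. The lifting is explicit and bounded in every dimension.
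\end{abstract}

\maketitle

\section{Introduction}

Interpolation by holomorphic matrix functions under a bound on the
spectral radius is a problem which comes from robust control. It involves
two domains. Throughout, $n \geq 2$ and $\udisk$ is the unit disc.

\begin{definition}
The \emph{spectral ball} $\sball_n$ consists of the complex $n \times n$
matrices whose eigenvalues all lie in $\udisk$. Define
$\pi = (\pi_1, \dots, \pi_n)$ by
\[
\det(\lambda I - A)
 = \lambda^n + \sum_{k=1}^n (-1)^k \pi_k(A) \lambda^{n-k}.
\]
The bounded domain $\sdisk_n := \pi(\sball_n) \subset \CC^n$ is the
\emph{symmetrized polydisc}.
\end{definition}

Composing with $\pi$ turns an interpolating map $\udisk \to \sball_n$ into
an interpolating map $\udisk \to \sdisk_n$. The \emph{spectral
Nevanlinna--Pick lifting problem} asks when this step can be reversed:
\begin{quote}
Let $a_1, \dots, a_m \in \udisk$ be distinct, let
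$A_1, \dots, A_m \in \sball_n$, and let $f \colon \udisk \to \sdisk_n$ be
holomorphic with $f(a_j) = \pi(A_j)$. Is there a holomorphic
$F \colon \udisk \to \sball_n$ with $\pi \circ F = f$ and $F(a_j) = A_j$
for all $j$?
\end{quote}
We encode $f$ in the polynomial
\[
P(z, \lambda) := \lambda^n + \sum_{k=1}^n (-1)^k f_k(z) \lambda^{n-k}.
\]
The equation $\pi \circ F = f$ then reads
$\det(\lambda I - F(z)) = P(z, \lambda)$, and it forces $F$ to take values
in $\sball_n$.

A lifting always exists if all $A_j$ are \emph{cyclic}, that is, have a
cyclic vector; see Agler and Young \cite{AY} and Costara \cite{Cos}.
Thomas and Trao \cite{TT} treated two matrices, one cyclic and the other
with a single eigenvalue, and Nikolov, Pflug and Thomas \cite{NPT} settled
the dimensions $n \leq 3$. Nikolov, Thomas and Tran \cite{NTT} settled
$n \leq 5$, and showed for all $n$ that local liftings are governed by the
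following condition.

\begin{definition}
Let $a \in \udisk$ and $A \in \sball_n$. For an eigenvalue $\alpha$ of $A$
of algebraic multiplicity $p$, let $B$ be the restriction of $A$ to the
whole generalized eigenspace of $\alpha$. Let $d_\ell(B)$ be the least
number of vectors which generate a $B$-invariant subspace of dimension at
least $\ell$. We say that \eqref{local} \emph{holds for} $(a, A)$ if, for
every eigenvalue $\alpha$,
\begin{equation}
\label{local}
\tag{$\ast$}
\partial_\lambda^k P(z, \alpha) = O\big( (z - a)^{d_{p-k}(B)} \big)
\quad \text{as } z \to a, \qquad 0 \leq k < p.
\end{equation}
\end{definition}

Andrist \cite{And} combined their local result with a variant of
Forstneri\v{c}'s Oka principle for branched maps and obtained the
equivalence in the next theorem. Our purpose is to prove it by linear
algebra, using neither of these two results.

\begin{theorem}
\label{main}
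For the data of the lifting problem, the following are equivalent:
\begin{enumerate}
\item[(a)] The lifting problem has a solution $F$.
\item[(b)] Near each $a_j$ there is a holomorphic map $F_j$ into
$\sball_n$ with $\pi \circ F_j = f$ and $F_j(a_j) = A_j$.
\item[(c)] Condition \eqref{local} holds for each $(a_j, A_j)$.
\end{enumerate}
In this case $F$ can be chosen bounded, with cyclic values outside
$\{a_1, \dots, a_m\}$.
\end{theorem}

Up to conjugation, our lifting is a bidiagonal matrix whose last row is
corrected by the Newton coefficients of $P$. This formula is due to
Nikolov, Thomas and Tran \cite[Section 4]{NTT}, and has precursors in
\cite{TT, NPT}. They apply it to a modified Jordan form, in which equal
eigenvalues are adjacent. That leads to a case analysis for $n = 4, 5$,
and they show that the method fails for $n \geq 6$. The new point here is
to \emph{order the eigenvalues by invariant factors}. Then the formula
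works in all dimensions, with no cases to distinguish. For $n = 3$, the
closely related rational canonical form was already used in \cite{NPT}.

The boundedness of $F$ is a by-product. It shows that interpolation data
which are attained by some holomorphic map $\udisk \to \sball_n$ are
attained by a bounded one, as was noted for $n \leq 3$ in \cite{NPT}.

\section{Invariant Factors}

This section recalls the linear algebra that we need and rewrites
\eqref{local} as a divisibility condition.

\begin{definition}
For each eigenvalue $\alpha$ of an $n \times n$ matrix $A$, let
$e_1(\alpha) \geq e_2(\alpha) \geq \dots$ be the sizes of its Jordan
blocks, followed by zeros. The \emph{invariant factors} of $A$ are the
non-constant polynomials $q_1, \dots, q_r$ among
\[
q_i(\lambda) := \prod_\alpha (\lambda - \alpha)^{e_i(\alpha)},
\qquad i \geq 1.
\]
We put $D_i := q_{i+1} \cdots q_r$ for $0 \leq i < r$, and $D_i := 1$ for
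$i \geq r$.
\end{definition}

We use two textbook facts, see \cite[Chapter VI]{Gan}:
\begin{enumerate}
\item[(F1)] For $0 \leq i < n$, the polynomial $D_i$ is the greatest
common divisor of the minors of order $n - i$ of $\lambda I - A$.
\item[(F2)] Any direct sum of $r$ cyclic matrices with characteristic
polynomials $q_r, \dots, q_1$ is similar to $A$.
\end{enumerate}

\begin{remark}
\label{cyclic}
A matrix with no zero on its superdiagonal and only zeros above it is
cyclic: the last standard basis vector is a cyclic vector.
\end{remark}

\begin{lemma}
\label{divisibility}
Condition \eqref{local} holds for $(a, A)$ if and only if
\begin{equation}
\label{divides}
\tag{$\ast\ast$}
D_i \ \text{ divides } \ \partial_z^i P(a, \cdot\,) \ \text{ in }
\CC[\lambda], \qquad 0 \leq i < n.
\end{equation}
\end{lemma}

\begin{proof}
Fix an eigenvalue $\alpha$, with $p$ and $B$ as in \eqref{local}, and put
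$s_i := e_1(\alpha) + \dots + e_i(\alpha)$. The largest dimension of a
$B$-invariant subspace generated by $i$ vectors is $s_i$. Indeed, cyclic
vectors of the $i$ largest Jordan blocks attain this value. For the upper
bound, let $T := B - \alpha I$ and $t := e_{i+1}(\alpha)$. The invariant
subspace generated by $x_1, \dots, x_i$ lies in the sum of the range of
$T^t$, which has dimension $s_i - it$, and the span of the $it$ vectors
$T^h x_l$ with $0 \leq h < t$.

Thus $i < d_{p-k}(B)$ if and only if $k < p - s_i$. Moreover, $p - s_i$ is
the multiplicity of $\alpha$ as a root of $D_i$, and it is zero for
$i \geq n$. So both conditions say that, for every eigenvalue $\alpha$,
we have $\partial_z^i \partial_\lambda^k P(a, \alpha) = 0$ whenever
$0 \leq k < p - s_i$.
\end{proof}

\section{Proof}

The implication (a) $\Rightarrow$ (b) is trivial.

To prove (b) $\Rightarrow$ (c), differentiate
$P(z, \lambda) = \det(\lambda I - F_j(z))$ row by row, $i < n$ times in
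$z$, and set $z = a_j$. The result is a sum of determinants, each of which
retains at least $n - i$ rows of $\lambda I - A_j$. By Laplace expansion
along $n - i$ such rows and (F1), each is divisible by the polynomial
$D_i$ of $A_j$. This is \eqref{divides}, and Lemma \ref{divisibility}
gives (c).

\medskip

Now assume (c), so that \eqref{divides} holds for each $(a_j, A_j)$. We
construct $F$.

For each $j$, list the eigenvalues $\mu_{1j}, \dots, \mu_{nj}$ of $A_j$ in
groups according to its invariant factors: first the roots of $q_r$, then
those of $q_{r-1}$, and so on down to $q_1$, always with multiplicity.
Call an index $k < n$ a \emph{cut} of $A_j$ if a group ends at position
$k$. By Hermite interpolation, choose polynomials $\mu_1, \dots, \mu_n$
with
\begin{equation}
\label{flat}
\mu_k(z) = \mu_{kj} + O\big( (z - a_j)^n \big)
\quad \text{as } z \to a_j, \qquad 1 \leq j \leq m.
\end{equation}
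Let $b_k(z)$ be the product of the factors $z - a_j$ over those $j$ for
which $k$ is a cut of $A_j$; empty products equal $1$. Set
\[
H :=
\begin{pmatrix}
\mu_1 & b_1   &        &         \\
      & \mu_2 & \ddots &         \\
      &       & \ddots & b_{n-1} \\
      &       &        & \mu_n
\end{pmatrix}.
\]
The superdiagonal of $H(a_j)$ vanishes exactly at the cuts of $A_j$. By
Remark \ref{cyclic}, $H(a_j)$ is therefore a direct sum of cyclic matrices
with characteristic polynomials $q_r, \dots, q_1$. By (F2), it is similar
to $A_j$.

Next we correct the characteristic polynomial of $H$. Put
\[
N_k(z, \lambda) := \prod_{l=1}^{k} \big( \lambda - \mu_l(z) \big),
\qquad
w_k(z) := \prod_{l=k}^{n-1} b_l(z).
\]
Since $N_k$ is monic of degree $k$ in $\lambda$, successive division gives
the Newton expansion
\begin{equation}
\label{newton}
P(z, \lambda) = N_n(z, \lambda) - \sum_{k=1}^n g_k(z) N_{k-1}(z, \lambda),
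\end{equation}
where each $g_k$ is a polynomial in $z, f_1(z), \dots, f_n(z)$. In
particular, $g_k$ is holomorphic and bounded on $\udisk$.

\begin{lemma}
\label{order}
Each quotient $c_k := g_k / w_k$ is holomorphic and bounded on $\udisk$,
and vanishes at $a_1, \dots, a_m$.
\end{lemma}

\begin{proof}
The polynomial $w_k$ has no zeros other than the $a_j$. So it suffices to
show that $g_k$ vanishes at each $a_j$ to higher order than $w_k$ does.

The order $\nu$ of $w_k$ at $a_j$ is the number of cuts of $A_j$ which are
$\geq k$. Hence $\nu < n$, and position $k$ belongs to the group of
$q_{\nu+1}$. Therefore $N_k(a_j, \cdot\,)$ divides
$q_r \cdots q_{\nu+1} = D_\nu$. Let $0 \leq i \leq \nu$. As $D_\nu$
divides $D_i$, condition \eqref{divides} shows that $N_k(a_j, \cdot\,)$
divides $\partial_z^i P(a_j, \cdot\,)$.

Differentiate \eqref{newton} $i$ times in $z$ at $a_j$. By \eqref{flat},
the $N_l$ behave as constants in $z$ in this computation. Reducing modulo
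$N_k(a_j, \cdot\,)$, we obtain
\[
\sum_{l=1}^{k} g_l^{(i)}(a_j) \, N_{l-1}(a_j, \cdot\,) \equiv 0
\pmod{N_k(a_j, \cdot\,)}.
\]
The left side has degree less than $k$, so it is zero. Its coefficient of
$\lambda^{k-1}$ is $g_k^{(i)}(a_j)$. Thus $g_k$ vanishes at $a_j$ to order
at least $\nu + 1$.
\end{proof}

Let $G$ be obtained from $H$ by adding $(c_1, \dots, c_n)$ to the last
row. By Lemma \ref{order}, $G$ is holomorphic and bounded, and
$G(a_j) = H(a_j)$. Deleting row $n$ and column $k$ of $\lambda I - H$
leaves a direct sum of two triangular blocks, with diagonals
$\lambda - \mu_1, \dots, \lambda - \mu_{k-1}$ and
$-b_k, \dots, -b_{n-1}$. The corresponding cofactor is therefore
$w_k N_{k-1}$. By linearity in the last row and \eqref{newton},
\[
\det(\lambda I - G) = N_n - \sum_{k=1}^n c_k w_k N_{k-1} = P.
\]
Outside $\{a_1, \dots, a_m\}$ no $b_k$ vanishes, so $G$ is cyclic there by
Remark \ref{cyclic}.

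The last step is the usual conjugation, as in \cite{AY, NPT}. Since
$G(a_j)$ is similar to $A_j$ and every invertible matrix has a logarithm,
we can write $A_j = e^{L_j} G(a_j) e^{-L_j}$. Choose a matrix polynomial
$L$ with $L(a_j) = L_j$ for all $j$. Then
\[
F(z) := e^{L(z)} \, G(z) \, e^{-L(z)}
\]
is holomorphic and bounded on $\udisk$, satisfies $\pi \circ F = f$ and
$F(a_j) = A_j$, and is cyclic outside $\{a_1, \dots, a_m\}$. This
completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The role of the ordering is visible for
$A = \mathrm{diag}(\alpha, \alpha, \beta, \beta)$ with
$\alpha \neq \beta$, at the point $a = 0$. Here \eqref{local} gives
$g_1(z) = -P(z, \mu_1(z)) = O(z^2)$. The order
$\alpha, \alpha, \beta, \beta$ of \cite{NTT} needs two zeros on the
superdiagonal, so that $c_1(0) = 0$ would require $g_1(z) = O(z^3)$. The
order $\alpha, \beta, \alpha, \beta$ has a single cut, and $O(z^2)$ is
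enough.
\end{remark}

\end{document}
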